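\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title{A short proof of the fixed-point criterion for groups with no free subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finitely generated group with no non-abelian free subgroup. Genevois proved that $G$ acts with unbounded orbits on a median graph of cubical dimension $n$ exactly when some subgroup of index $\leq n$ has a morphism to $\mathbb{D}_\infty$ with infinite image. We give a short and self-contained proof of this theorem. Both the subgroup and the morphism are read off from the translates of a single halfspace. We use no boundary, and we do not rely on the Tits alternative for cube complexes.
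\end{abstract}

\tableofcontents

\section{Introduction}

A finitely generated group that acts on a tree with unbounded orbits either contains a free group $\mathbb{F}_2$ or has a morphism to the infinite dihedral group $\mathbb{D}_\infty$ with infinite image. This article is about the counterpart of this classical fact for median graphs, that is, for one-skeletons of CAT(0) cube complexes \cite{Che00}. A group has property $(\mathrm{FW}_n)$ if all its actions on median graphs of cubical dimension $n$ have bounded orbits, or equivalently stabilise a cube. It is harmless to read ``at most $n$'' here, since taking the product with a finite cube raises the dimension.

\paragraph{State of the art.} We recall what is known about groups with no $\mathbb{F}_2$ acting on median graphs of finite cubical dimension.

The first Tits alternative in this setting, for proper actions, is due to Sageev and Wise \cite{SW05}. For arbitrary actions, the work of Caprace and Sageev \cite[Theorem~F]{CS11}, combined with \cite{CFI16}, shows that a group with no $\mathbb{F}_2$ has a finite orbit in the Roller compactification; see also \cite{Fer18} and \cite[Theorem~2.10]{Gen20}. Stabilisers of points at infinity were described by Caprace \cite[Appendix~B]{CFI16}, by means of Hagen's unidirectional boundary sets \cite{Hag13} and Cornulier's transfer characters \cite{Cor13}. It follows that a finitely generated group with no $\mathbb{F}_2$ and with unbounded orbits virtually surjects onto $\mathbb{Z}$. Fioravanti extended this strategy to median spaces of finite rank \cite{Fio18}.

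The exact relation between the index and the dimension was found by Genevois \cite[Theorem~1.1]{Gen23}. His proof, the only one we know of, starts from the finite orbit at infinity and turns it into an invariant median cube by a lemma of Bowditch. It then compares this cube with the axis of a loxodromic isometry. In one case, it concludes through a study of directional components of the Roller boundary. In the other, it cubulates an auxiliary wallspace and extends a horomorphism from a subgroup of index two.

\paragraph{Main results.} We give a direct proof of this criterion.

\begin{thm}[Genevois]\label{thm:Intro}
Fix $n \geq 1$. A finitely generated group with no $\mathbb{F}_2$ has property $(\mathrm{FW}_n)$ if and only if, for each of its subgroups $H$ of index $\leq n$, every morphism $H \to \mathbb{D}_\infty$ has finite image.
\end{thm}

\noindent
Theorem~\ref{thm:Main} below is the complete statement. None of the results surveyed above is used. From median geometry we only need that the distance counts separating hyperplanes, and that the dimension bounds the number of pairwise transverse hyperplanes. The argument runs as follows.
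\begin{itemize}
	\item By the pigeonhole principle, some halfspace $D$ properly contains one of its translates (Lemma~\ref{lem:Skewer}).
	\item By ping-pong, we may assume that neither $D$ nor its complement contains two disjoint translates of $D$ (Lemma~\ref{lem:PingPong}).
	\item Then, whenever $gD \subset D$, all but finitely many of the translates of $D$ that lie in $D$ already lie in $gD$ (Lemma~\ref{lem:Finite}).
	\item Give a translate of $D$ the weight $1$ if it lies in $D$, the weight $-1$ if it lies in the complement, and $0$ otherwise. The elements that preserve these weights, up to a global sign and a finite error, form a subgroup of index $\leq n$. Summing the error gives the morphism to $\mathbb{D}_\infty$.
\end{itemize}
Several ingredients are borrowed. The first step is Sageev's argument from \cite[Theorem~5.1]{Sag95}. Ping-pong on four disjoint halfspaces is also how free subgroups are produced in \cite{CS11, Fer18}. The sum in the last step is a signed version of the transfer character of \cite{Cor13}, and our bound on the index plays the role of the count of directions in \cite{Gen23}. The new point, to our knowledge, is the third step. It gives a commensurated set as soon as ping-pong fails, so that no point at infinity has to be found, and it makes the infiniteness of the image immediate.

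\section{Fixed-point properties for groups with no free subgroup}

\noindent
We identify $\mathbb{D}_\infty$ with the group of maps $t \mapsto \pm t+c$ of $\mathbb{Z}$. Thus $\mathbb{D}_\infty^n \rtimes \mathrm{Sym}(n)$ is the isometry group of the grid $\mathbb{Z}^n$. We prove the following form of Theorem~\ref{thm:Intro}.\footnote{This is \cite[Theorem~2.1]{Gen23}, where the negation in (i) is omitted by a misprint.}

\begin{thm}\label{thm:Main}
For an integer $n \geq 1$ and a finitely generated group $G$ with no $\mathbb{F}_2$, these three conditions are equivalent:
\begin{itemize}
	\item[(i)] $G$ does not have property $(\mathrm{FW}_n)$;
	\item[(ii)] some subgroup $H \leq G$ of index $\leq n$ has a morphism to $\mathbb{D}_\infty$ with infinite image;
	\item[(iii)] $G$ has a morphism to $\mathbb{D}_\infty^n \rtimes \mathrm{Sym}(n)$ with infinite image.
\end{itemize}
\end{thm}

\noindent
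Section~\ref{section:Halfspaces} contains our three lemmas, and Section~\ref{section:Proof} deduces the theorem from them. Section~\ref{section:Applications}, on which the proof does not depend, applies the criterion to affine Coxeter groups.

\subsection{Halfspaces and their translates}\label{section:Halfspaces}

\noindent
In this subsection, $G$ is a group acting on a median graph $X$ of cubical dimension $\leq n$. Inversions are allowed. Each hyperplane splits the vertex-set of $X$ into two non-empty \emph{halfspaces} $D$ and $D^*$. A \emph{translate} of $D$ is a halfspace $gD$ with $g \in G$. Two halfspaces $D,E$ are \emph{nested} if $D \subset E$ or $E \subset D$ (equality is allowed). They are \emph{transverse} if $D \cap E$, $D \cap E^*$, $D^* \cap E$ and $D^* \cap E^*$ are all non-empty.

\medskip \noindent
We use two basic properties \cite{Sag95}: the distance $d(x,y)$ is the number of halfspaces that contain $y$ but not $x$, and $X$ has no $n+1$ pairwise transverse halfspaces. They give:

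\begin{fact}\label{fact:Basic}
The following hold in $X$.
\begin{itemize}
	\item[(a)] Only finitely many halfspaces lie between two given halfspaces.
	\item[(b)] A vertex belongs to only finitely many terms of a strictly decreasing sequence of halfspaces.
	\item[(c)] Among $n+1$ halfspaces that all miss some vertex, two are nested or disjoint.
\end{itemize}
\end{fact}

\begin{proof}
In (a) and (b), the halfspaces being counted all contain one fixed vertex and miss another. In (c), two of the halfspaces are not transverse, and their complements intersect.
\end{proof}

\noindent
We begin with Sageev's observation.

\begin{lemma}\label{lem:Skewer}
If $G$ is finitely generated and has unbounded orbits, then $aD \subsetneq D$ for some halfspace $D$ and some $a \in G$.
\end{lemma}

\begin{proof}
Fix a vertex $o$ and a finite symmetric generating set $S$. Let $\mathcal{F}$ be the finite set of halfspaces that miss $o$ and contain $so$ for some $s \in S$. Choose $g=s_1 \cdots s_m$, with $s_i \in S$, such that $d(o,go)>n|\mathcal{F}|$. A halfspace containing $go$ but not $o$ must contain $s_1 \cdots s_io$ but not $s_1 \cdots s_{i-1}o$ for some $i$, so it is a translate of a member of $\mathcal{F}$. Hence $n+1$ distinct halfspaces containing $go$ but not $o$ belong to the same orbit. By Fact~\ref{fact:Basic}(c), two of them are nested.
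\end{proof}

\noindent
Next, we choose between the two sides of a hyperplane.

\begin{definition}
A halfspace $D$ is \emph{narrow} if:
\begin{itemize}
	\item[(N1)] neither $D$ nor $D^*$ contains two disjoint translates of $D$;
	\item[(N2)] if $D^*$ contains a translate of $D$, then $D$ contains a translate of $D^*$.
\end{itemize}
\end{definition}

\noindent
For instance, if $X$ is a tree and $G$ fixes an end, the halfspaces containing this end are narrow. If $X$ is a line and $G=\mathbb{D}_\infty$, all halfspaces are narrow.

\begin{lemma}\label{lem:PingPong}
If $G$ contains no $\mathbb{F}_2$, then, for every halfspace $D$, at least one of $D,D^*$ is narrow.
\end{lemma}

\begin{proof}
If $D^*$ contains no translate of $D$, then the translates of $D$ pairwise intersect and $D$ is narrow. The same holds with $D$ and $D^*$ exchanged. So assume that each of $D,D^*$ contains a translate of the other. Both then satisfy (N2). Suppose that neither satisfies (N1).

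\medskip \noindent
Two disjoint translates of $D$ lie in $D$ or in $D^*$. Since $D^*$ can be translated into $D$, in both cases we find disjoint translates $g_1D,g_2D \subset D$. Symmetrically, we find disjoint translates $h_1D^*,h_2D^* \subset D^*$. These four halfspaces are pairwise disjoint, and, for $i=1,2$, the element $g_ih_i^{-1}$ sends the complement of $h_iD^*$ onto $g_iD$. By the ping-pong lemma, $g_1h_1^{-1}$ and $g_2h_2^{-1}$ freely generate a copy of $\mathbb{F}_2$, a contradiction.
\end{proof}

\noindent
Our last lemma is the heart of the proof.

\begin{lemma}\label{lem:Finite}
Let $D$ be a narrow halfspace, let $E \in \{D,D^*\}$, and let $g \in G$ satisfy $gE \subset E$. Only finitely many translates of $D$ are contained in $E$ but not in $gE$.
\end{lemma}

\begin{proof}
Suppose that there are infinitely many. Applying $g^i$, we see that, for every $i \geq 0$, infinitely many translates of $D$ are contained in $g^iE$ but not in $g^{i+1}E$. Pick such a translate $T_i$ for $i=n,n-1, \ldots, 0$, in this order, so that $T_i$ contains none of $T_{i+1}, \ldots, T_n$. This is possible because only finitely many halfspaces lie between a given $T_j$ and $E$.

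\medskip \noindent
For $i<j$, we also have $T_i \not\subset T_j$, since $T_j \subset g^{i+1}E$ while $T_i \not\subset g^{i+1}E$. So $T_0, \ldots, T_n$ all lie in $E$, and no two of them are nested. By Fact~\ref{fact:Basic}(c), two of them are disjoint, which contradicts (N1).
\end{proof}

\subsection{Proof of the criterion}\label{section:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
We start with the two easy implications. Assume (ii), and let $\varphi : H \to \mathbb{D}_\infty$ have infinite image. Consider the induced action $(g\xi)(x):=\xi(g^{-1}x)$ of $G$ on
$$\{ \xi : G \to \mathbb{Z} \mid \xi(xh)= \varphi(h)^{-1} \xi(x) \text{ for all } x \in G, \ h \in H \}.$$
Evaluation at coset representatives identifies this set with the grid $\mathbb{Z}^{[G:H]}$, on which $G$ acts by isometries. The orbits are infinite, because $(h\xi)(1)= \varphi(h)\xi(1)$ for $h \in H$. As $[G:H] \leq n$, we get (iii). Next, (iii) implies (i), because the isometry group of $\mathbb{Z}^n$ has finite vertex-stabilisers, so that its infinite subgroups have unbounded orbits.

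\medskip \noindent
Now assume (i), and let $G$ act with unbounded orbits on a median graph $X$ of cubical dimension $\leq n$. Lemma~\ref{lem:Skewer} gives a halfspace $D$ and an element $a$ with $aD \subsetneq D$. Since $a^{-1}D^* \subsetneq D^*$, we are free to replace $(D,a)$ with $(D^*,a^{-1})$. So, by Lemma~\ref{lem:PingPong}, we may assume that $D$ is narrow.

\medskip \noindent
Let $\mathcal{T}$ be the set of translates of $D$. For every halfspace $E$, define $f_E : \mathcal{T} \to \mathbb{Z}$ by
$$f_E(T):= \left\{ \begin{array}{cl} 1 & \text{if } T \subset E, \\ -1 & \text{if } T \subset E^*, \\ 0 & \text{otherwise.} \end{array} \right.$$
With $G$ acting on functions by $(g\psi)(T):=\psi(g^{-1}T)$, we have
$$f_{gE}=gf_E, \qquad f_{E^*}=-f_E, \qquad \text{and } f_E \leq f_{E'} \text{ whenever } E \subset E'.$$
Write $\psi \approx \psi'$ when two functions agree outside a finite subset of $\mathcal{T}$. Set $f:=f_D$, and consider the subgroup
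$$H:= \{ g \in G \mid gf \approx f \text{ or } gf \approx -f \}.$$

\begin{claim}\label{claim:InH}
If $D$ and $gD$ are nested, then $gf \approx f$. If they are disjoint, then $gf \approx -f$. In both cases, $g \in H$.
\end{claim}

\noindent
In the nested case, we may assume that $gD \subset D$, by replacing $g$ with $g^{-1}$ if needed. The functions $f$ and $gf$ differ only at the translates contained in $D$ but not in $gD$, and at those contained in $gD^*$ but not in $D^*$. The first set is finite by Lemma~\ref{lem:Finite}. The second is the image under $g$ of a set that is finite by the same lemma, applied to $g^{-1}D^* \subset D^*$. Hence $gf \approx f$.

\medskip \noindent
In the disjoint case, $gD \subset D^*$, so (N2) provides $u \in G$ with $uD^* \subset D$. From $ugD \subset uD^* \subset D$, we get
$$ugf \leq -uf \leq f.$$
The two outer terms agree outside a finite set, by the nested case. Therefore $ugf \approx -uf$, that is, $gf \approx -f$. This proves Claim~\ref{claim:InH}. In particular, $a \in H$.

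\begin{claim}\label{claim:Index}
The subgroup $H$ has index $\leq n$ in $G$.
\end{claim}

\noindent
Let $g_0, \ldots, g_n \in G$. By Fact~\ref{fact:Basic}(b), for $m$ large enough the halfspaces $g_0a^mD, \ldots, g_na^mD$ all miss a given vertex. By Fact~\ref{fact:Basic}(c), there are $i \neq j$ such that $g_ia^mD$ and $g_ja^mD$ are nested or disjoint. Claim~\ref{claim:InH} gives $a^{-m}g_i^{-1}g_ja^m \in H$, whence $g_iH=g_jH$ since $a \in H$. This proves Claim~\ref{claim:Index}.

\medskip \noindent
It remains to map $H$ to $\mathbb{D}_\infty$. As $f(a^mD)=1$ for all $m \geq 0$, we have $f \not\approx -f$. So each $g \in H$ has a unique sign $\varepsilon(g) = \pm 1$ such that $f \approx \varepsilon(g)gf$, and $\varepsilon$ is a morphism. Define $c(g) \in \mathbb{Z}$ by the finite sum
$$c(g):= \sum_{T \in \mathcal{T}} \big( f - \varepsilon(g) gf \big)(T).$$
For $g,h \in H$, summing over $\mathcal{T}$ the identity
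$$f- \varepsilon(gh)ghf = \big( f- \varepsilon(g)gf \big) + \varepsilon(g) \, g \big( f- \varepsilon(h)hf \big)$$
yields $c(gh)=c(g)+ \varepsilon(g)c(h)$. In other words,
$$\varphi : H \to \mathbb{D}_\infty, \qquad \varphi(g) : t \mapsto \varepsilon(g)t+c(g)$$
is a morphism. Finally, since $aD \subsetneq D$, we have $\varepsilon(a)=1$ and $af \leq f$, with strict inequality at $T=D$. So $\varphi(a)$ is the translation by $c(a)>0$, and (ii) holds.
\end{proof}

\subsection{Applications}\label{section:Applications}

\noindent
We illustrate the criterion with the affine Coxeter group $\widetilde{A}_n = \Lambda \rtimes \mathrm{Sym}(n+1)$, where $\Lambda \leq \mathbb{Z}^{n+1}$ is the lattice of vectors with zero sum. In \cite[Section~2.3]{Gen23}, property $(\mathrm{FW}_n)$ is stated for $\widetilde{A}_n$ for all $n \geq 2$. One value has to be excluded, on account of the classical isomorphism between the root systems $A_3$ and $D_3$.

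\begin{cor}
For $n \geq 2$, the group $\widetilde{A}_n$ has property $(\mathrm{FW}_n)$ if and only if $n \neq 3$.
\end{cor}

\begin{proof}
For $n=3$, the linear form $\lambda = x_1+x_2-x_3-x_4$ is preserved up to a sign $\varepsilon(s)$ by the elements $s$ of a subgroup $F \leq \mathrm{Sym}(4)$ of index $3$. Sending $(v,s)$ to $t \mapsto \varepsilon(s)t+ \lambda(v)$ defines a morphism $\Lambda \rtimes F \to \mathbb{D}_\infty$ with infinite image. So $(\mathrm{FW}_3)$ fails.

\medskip \noindent
Now let $n \neq 3$, and suppose that $(\mathrm{FW}_n)$ fails. Let $\varphi : H \to \mathbb{D}_\infty$ be given by Theorem~\ref{thm:Main}(ii). For a suitable $m \geq 1$, the subgroup $m\Lambda$ lies in $H$ and is sent to translations. Since it has finite index, $\varphi$ restricts to a non-zero linear form $m\Lambda \to \mathbb{Z}$, which conjugation by $H$ preserves up to sign. Represent this form by a non-zero vector $\lambda \in \mathbb{Q}^{n+1}$ with zero sum. Then the pair $\{\pm \lambda\}$ has at most $n$ images under $\mathrm{Sym}(n+1)$.

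\medskip \noindent
If $n$ coordinates of $\lambda$ are equal, then up to permutation $\lambda$ is a multiple of $(n,-1, \ldots, -1)$, and the pair has $n+1$ images. If the coordinates are pairwise distinct, then $\lambda$ has $(n+1)!>2n$ images. Otherwise, some value occurs exactly $k$ times with $2 \leq k \leq n-1$; then $n \geq 4$, and $\lambda$ has at least $\binom{n+1}{k} \geq \binom{n+1}{2}>2n$ images. Each case is a contradiction.
\end{proof}

\section{Final comments and questions}

\paragraph{Arbitrary groups.} Finite generation enters only through Lemma~\ref{lem:Skewer}. The rest of the proof applies to any group $G$ with no $\mathbb{F}_2$ acting on a median graph of cubical dimension $\leq n$. It shows that every element which sends a halfspace properly into itself belongs to a subgroup of index $\leq n$ that acts on a line, with this element acting as a non-trivial translation.

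\paragraph{Median spaces.} Discreteness, on the other hand, is used in an essential way in Lemma~\ref{lem:Finite}, through Fact~\ref{fact:Basic}(a). It is natural to ask whether counting halfspaces can be replaced with measuring them.

\begin{question}
Can the argument be adapted to median spaces of finite rank, so as to prove the alternative of \cite{Fio18} without using a compactification?
\end{question}

\end{document}
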